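\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The Extension Theorem for Domains in the Sierpinski Gasket]{A Short Proof of the Extension Theorem for a Family of Domains in the Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Qiu and Strichartz determined which of the domains above a horizontal line in the Sierpinski gasket admit a bounded extension operator for functions of finite energy. We give a short proof of their theorem. The extension is defined by copying values at vertices, and one linear recursion controls its energy. This also improves their bound $O((10/3)^{N/2})$ to the optimal $O((5/3)^{N/2})$. Separately, we obtain their description of the harmonic functions of finite energy from an exact formula.
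\end{abstract}
\maketitle

\section{Introduction}

Let $\SG$ be the Sierpinski gasket of height $1$, with top vertex $q_0$ and a horizontal base. For $0<x\leq1$, let $L_x$ be the horizontal line at depth $x$ below $q_0$, let $\Omega_x$ be the part of $\SG$ strictly above $L_x$, and put $S(x)=\SG\cap L_x$. Boundary value problems on these domains go back to [S1] and [OS]. Guo, Qiu and Strichartz [GQS, Theorem 4.6] proved that there is a bounded linear operator extending functions of finite energy from $\Omega_x$ to $\SG$ if and only if, for some $N$, the nonterminating binary expansion of $x$ never has $N$ consecutive ones. They bounded its norm by $O((10/3)^{N/2})$.

Their proof computes the harmonic functions on $\Omega_x$ with Haar boundary values by means of a continued fraction, and deduces a trace theorem. It then extends these functions one at a time, checks that the extensions are orthogonal in energy, and applies a gluing theorem along $S(x)$, whose proof uses that $S(x)$ has Kusuoka measure zero. We show that all of these steps can be omitted.

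In Section 2, we sort the cells of $\SG$ by their position relative to $L_x$. In Section 3, we prove the extension theorem. When a cell cut by $L_x$ is subdivided, each new vertex outside $\Omega_x$ is given the value at the top of that cell. The size of the resulting differences obeys a linear recursion at each binary digit $1$ of $x$, and returns to zero at each digit $0$. Summing a geometric series gives the bound $\sqrt6\,(5/3)^{N/2}$, which has the same order as the lower bound found in [GQS].

In Section 4, which is not needed for the extension theorem, we give a direct proof of the characterization of harmonic functions of finite energy in [GQS, Corollary 2.5]. We do not discuss the Green's function constructed in that paper.

Several ideas are borrowed. The obstruction in Lemma 3.3 is the one in [GQS], with a simpler test function. Harmonic interpolation in the cells below the line and the use of Haar series also come from there. Taking exterior values from nearby interior points is the principle behind extensions of Whitney type, as in [J] and, on fractals, [HK]. Murugan [Mu] developed it into an extension theorem for uniform domains in spaces with sub-Gaussian heat kernel estimates; that result is far more general, but has a much longer proof and does not give the dependence on $N$. Section 4 is close in spirit to Kigami's use of effective resistances for boundary forms on trees [Ki2]. Energy estimates for related domains may be found in [CQ] and [GQ]. Our proofs use only the textbook facts recalled in Section 2, for which see [Ki1] and [S2].

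\section{Cells and Energy on $\Omega_x$}

Let $q_1,q_2$ be the left and right bottom vertices of $\SG$, let $F_i(z)=(z+q_i)/2$, and put $\rho=5/3$. An \emph{$n$-cell} is a set $A=F_{w_1}\cdots F_{w_n}(\SG)$. Its \emph{children} are $A_i=F_{w_1}\cdots F_{w_n}F_i(\SG)$ for $i=0,1,2$. Distinct $n$-cells meet only at vertices. Let $V_n$ be the set of vertices of $n$-cells, and $V_*=\bigcup_n V_n$. Each point of $V_*\setminus V_0$ is the midpoint of a side of exactly one cell.

We say that $v$ has \emph{values $(a,b,c)$} on an $n$-cell $A$ if these are its values at the top, left and right vertices, and we then put
\[
E_A(v)=\rho^n\left[(a-b)^2+(a-c)^2+(b-c)^2\right].
\]
We need two standard facts ([S2, Chapter 1]).

\smallskip
(i) We have $E_A(v)\leq E_{A_0}(v)+E_{A_1}(v)+E_{A_2}(v)$. Equality holds exactly when $v$ obeys the \emph{$\frac15$--$\frac25$ rule} on $A$: the value at the midpoint of each side is $\frac25$ of the sum of the values at its ends plus $\frac15$ of the value at the opposite vertex.

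\smallskip
Thus $\E_n(v)=\sum_{n\text{-cells }A}E_A(v)$ increases to a limit $\E(v)$, the energy of $v$. Summing only over subcells of $A$ defines $\E_A(v)\geq E_A(v)$. If the rule holds on every subcell of $A$, including $A$, then $v$ is \emph{harmonic} on $A$ and $\E_A(v)=E_A(v)$.

\smallskip
(ii) A function $v$ on $V_*$ with $\E(v)<\infty$ has a unique continuous extension to $\SG$. These extensions form the space $dom\,\E$.

\smallskip
Write
\begin{equation}
x=\sum_{n=1}^\infty\epsilon_n2^{-n}=\sum_{m=1}^\infty2^{-n_m},\qquad \epsilon_n\in\{0,1\},\quad 0<n_1<n_2<\cdots,
\end{equation}
using the expansion with infinitely many ones. Call a cell \emph{upper} if it is contained in $\Omega_x$, \emph{lower} if it is disjoint from $\Omega_x$, and \emph{cut} otherwise. A cut cell has its top vertex in $\Omega_x$ and its other two vertices outside $\Omega_x$. The cell $\SG$ is cut.

\medskip
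\textbf{Lemma 2.1.} \textit{Let $A$ be a cut $(n-1)$-cell. If $\epsilon_n=0$, then $A_0$ is cut and $A_1,A_2$ are lower. If $\epsilon_n=1$, then $A_0$ is upper and $A_1,A_2$ are cut.}

\textit{Proof.} Let $x_n=\sum_{j\leq n}\epsilon_j2^{-j}$, so that $x_n<x\leq x_n+2^{-n}$. The depth of the top of an $n$-cell is a multiple of $2^{-n}$. The cell is therefore upper, cut or lower according as this depth is less than, equal to or greater than $x_n$. The top of $A_0$ has depth $x_{n-1}$, and the tops of $A_1,A_2$ have depth $x_{n-1}+2^{-n}$. $\Box$

\medskip
The maximal upper cells and the maximal lower cells are precisely the upper and lower children in this lemma. The maximal upper cells cover $\Omega_x$, so the energy on $\Omega_x$ is
\begin{equation}\label{eq:2.2}
\E_{\Omega_x}(u)=\sum_{n=1}^\infty e_n^2,\qquad\text{where}\quad e_n=\Big(\sum_{\text{maximal upper $n$-cells }C}\E_C(u)\Big)^{1/2}.
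\end{equation}
We write $dom\,\E_{\Omega_x}$ for the continuous functions on $\Omega_x$ for which this is finite.

\section{Extending Functions from $\Omega_x$}

\textbf{Definition 3.1.} An \emph{extension operator} is a linear map $T:dom\,\E_{\Omega_x}\to dom\,\E$ with $Tu|_{\Omega_x}=u$. Its norm $\|T\|$ is the least $M$ such that $\E(Tu)\leq M^2\E_{\Omega_x}(u)$ for all $u$. It is \emph{bounded} if such an $M$ exists.

\medskip
\textbf{Definition 3.2.} Following [GQS], we say that $x$ satisfies the \emph{nonconsecutive condition with bound $N$} if the sequence $\{n_m\}$ does not contain $N$ consecutive integers. Equivalently, every run of ones in $\{\epsilon_n\}$ has length at most $N-1$.

\medskip
We first show that a long run of ones makes extension expensive.

\medskip
\textbf{Lemma 3.3.} \textit{If $\epsilon_{k+1}=\cdots=\epsilon_{k+\ell}=1$ with $\ell\geq1$, then there is a function $u$ with $0<\E_{\Omega_x}(u)<\infty$ such that every extension $v$ of $u$ satisfies}
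\[
\E(v)\geq\tfrac14\rho^{\ell-1}\E_{\Omega_x}(u).
\]

\textit{Proof.} Take a cut $k$-cell $A$. Let $u$ be harmonic on $A_0$ with values $(0,1,0)$, equal to $1$ on $A_1\cap\Omega_x$, and equal to $0$ on the rest of $\Omega_x$. The only vertex of $A_1$ in $\Omega_x$ is the left vertex of $A_0$, so $u$ is continuous on $\Omega_x$, and $\E_{\Omega_x}(u)=2\rho^{k+1}$.

The midpoint $z$ of the bottom side of $A$ is a vertex of two $(k+\ell)$-cells, one in $A_1$ and one in $A_2$. Both are cut by Lemma 2.1, and $u$ takes the values $1$ and $0$ at their top vertices. Hence
\[
\E(v)\geq\E_{k+\ell}(v)\geq\rho^{k+\ell}\left[(1-v(z))^2+v(z)^2\right]\geq\tfrac12\rho^{k+\ell}.\quad\Box
\]

\medskip
Next we define the extension.

\medskip
\textbf{Definition 3.4.} Given $u\in dom\,\E_{\Omega_x}$, define $v=Tu$ on $V_*$, one level at a time. Put $v=u$ on $V_*\cap\Omega_x$ and $v(q_1)=v(q_2)=u(q_0)$. Any remaining vertex $z$ is the midpoint of a side of a unique cell $A$, which is cut or lower.
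\begin{itemize}
\item If $A$ is cut, let $v(z)$ be the value of $u$ at the top vertex of $A$.
\item If $A$ is lower, let $v(z)$ be given by the $\frac15$--$\frac25$ rule on $A$.
\end{itemize}

The map $T$ is linear, and $Tu$ is harmonic on every lower cell. Figure 3.1 shows one step of the construction in a cut cell.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,7}{
\begin{scope}[xshift=\s cm]
\draw[fill=gray!15] (1,1.7)--(3,1.7)--(2,3.4)--cycle;
\draw[fill=gray!15] (0,0)--(2,0)--(1,1.7)--cycle;
\draw[fill=gray!15] (2,0)--(4,0)--(3,1.7)--cycle;
\node[above] at (2,3.4) {$a$};
\node[below] at (0,0) {$b$};
\node[below] at (4,0) {$c$};
\node[below] at (2,0) {$a$};
\node at (2,2.1) {$A_0$};
\node at (1,0.4) {$A_1$};
\node at (3,0.4) {$A_2$};
\end{scope}}
\node[left] at (1,1.7) {$a$};
\node[right] at (3,1.7) {$a$};
\draw[dashed] (0,2.6)--(4,2.6) node[right] {$L_x$};
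\node at (2,-0.9) {$\epsilon_n=0$};
\node[left] at (8,1.7) {$a_1$};
\node[right] at (10,1.7) {$a_2$};
\draw[dashed] (7,0.95)--(11,0.95) node[right] {$L_x$};
\node at (9,-0.9) {$\epsilon_n=1$};
\end{tikzpicture}

\textbf{Figure 3.1.} {\small The values of $Tu$ in a cut $(n-1)$-cell.}
\end{center}
\end{figure}

\textbf{Theorem 3.5.} \textit{Let $0<x\leq1$. A bounded extension operator exists if and only if $x$ satisfies the nonconsecutive condition. If the condition holds with bound $N$, then the operator of Definition 3.4 satisfies
\begin{equation}\label{eq:3.1}
\|T\|\leq\sqrt6\left(\tfrac53\right)^{N/2}.
\end{equation}
If $N$ is the least such bound, then every extension operator has norm at least $\frac3{10}\left(\frac53\right)^{N/2}$.}

\textit{Proof.} Lemma 3.3 shows that the condition is necessary. With $\ell=N-1$ it also gives the last assertion, since $\frac14\rho^{N-2}=\frac9{100}\rho^N$.

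Now assume the condition with bound $N$, and let $v=Tu$. Define $s_n\geq0$ by
\[
s_n^2=\rho^n\sum_{\text{cut $n$-cells}}\left[(a-b)^2+(a-c)^2\right],
\]
where $(a,b,c)$ are the values of $v$ on the cell. Then $s_0=0$. To pass from $n-1$ to $n$, consider a cut $(n-1)$-cell $A$ with values $(a,b,c)$.

If $\epsilon_n=0$, the cut child $A_0$ has values $(a,a,a)$, and the lower children have values $(a,b,a)$ and $(a,a,c)$. Summing over $A$ gives
\begin{equation}\label{eq:3.2}
s_n=0,\qquad\sum_{\text{maximal lower $n$-cells }B}E_B(v)=2\rho\,s_{n-1}^2\qquad(\epsilon_n=0).
\end{equation}

If $\epsilon_n=1$, the upper child $A_0$ has values $(a,a_1,a_2)$, say, and the cut children have values $(a_1,b,a)$ and $(a_2,a,c)$. The four differences that they contribute to $s_n$ form the vector
\[
(a_1-b,\,a_1-a,\,a_2-a,\,a_2-c)=(a-b,\,0,\,0,\,a-c)+(a_1-a,\,a_1-a,\,a_2-a,\,a_2-a).
\]
The squared length of the last vector is at most $2\rho^{-n}\E_{A_0}(u)$. So the triangle inequality in $\ell^2$, taken over all $A$ at once, gives
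\begin{equation}\label{eq:3.3}
s_n\leq\sqrt\rho\,s_{n-1}+\sqrt2\,e_n\qquad(\epsilon_n=1).
\end{equation}

Suppose $\epsilon_n=0$, and let $k$ be the position of the preceding zero, or $k=0$ if there is none. Then $s_k=0$, and at most $N-1$ indices lie strictly between $k$ and $n$. By \eqref{eq:3.3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:3.4}
s_{n-1}^2\leq2\Big(\sum_{k<j<n}\rho^{(n-1-j)/2}e_j\Big)^2\leq3\left(\rho^{N-1}-1\right)\sum_{k<j<n}e_j^2.
\end{equation}
The ranges $k<j<n$ belonging to different zeros are disjoint.

Finally, we estimate $\E_p(v)$ at any level $p$ with $\epsilon_p=0$. The upper $p$-cells contribute at most $\E_{\Omega_x}(u)$. The cut $p$-cells contribute nothing, because $s_p=0$. Since $v$ is harmonic on lower cells, the $p$-cells inside a maximal lower cell $B$ contribute $E_B(v)$ in total. Thus \eqref{eq:3.2}, \eqref{eq:3.4} and \eqref{eq:2.2} give
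\[
\E_p(v)\leq\E_{\Omega_x}(u)+2\rho\sum_{n\leq p,\ \epsilon_n=0}s_{n-1}^2
\leq\left(1+10(\rho^{N-1}-1)\right)\E_{\Omega_x}(u)\leq6\rho^N\E_{\Omega_x}(u).
\]
There are infinitely many such $p$, so $\E(v)\leq6\rho^N\E_{\Omega_x}(u)$. By (ii), $v$ extends continuously to $\SG$. It agrees with $u$ on the dense subset $V_*\cap\Omega_x$ of $\Omega_x$, and hence on all of $\Omega_x$. $\Box$

\medskip
The gain over the bound in [GQS] is visible in the derivation of \eqref{eq:3.3}. Each of the differences $a-b$ and $a-c$ is handed to only one child, so the doubling of the number of cut cells costs nothing.

The theorem covers dyadic $x$, including $x=1$, for which the condition fails. It also remains true if $u(q_0)^2$ is added to both energies to make their square roots into norms, because $Tu(q_0)=u(q_0)$ and the function in Lemma 3.3 vanishes at $q_0$.

\section{Energy of Harmonic Functions on $\Omega_x$}

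As in [GQS], we assume in this section that $x$ is not dyadic. By Lemma 2.1, the maximal upper cells form a binary tree, which we index by words $\omega$ in the letters $1,2$. For $|\omega|=m$, the cell $C_\omega$ has level $n_{m+1}$, top vertex $p_\omega$ and bottom vertices $p_{\omega1},p_{\omega2}$, with $p_\emptyset=q_0$. Let $S_\omega$ be the part of $S(x)$ in the cut $n_m$-cell with top vertex $p_\omega$, where $n_0=0$. Let $\mu$ be the probability measure on $S(x)$ with $\mu(S_\omega)=2^{-|\omega|}$. The constant $1$ and the Haar functions
\[
\psi_\omega=2^{|\omega|/2}\left(\chi_{S_{\omega1}}-\chi_{S_{\omega2}}\right)
\]
form an orthonormal basis of $L^2(\mu)$.

Recall that a harmonic function on an $n$-cell with vertices $p,p',p''$ has normal derivative $\partial_nh(p)=\rho^n(2h(p)-h(p')-h(p''))$. A function $h$ is harmonic on $\Omega_x$ when it is harmonic on each $C_\omega$ and satisfies the \emph{matching condition}: at each $p_\omega\neq q_0$ its two normal derivatives sum to zero ([S2, Chapter 2]).

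Let $f_m$ be the step function on $S(x)$ equal to $h(p_\omega)$ on $S_\omega$ for $|\omega|=m$. We say that $h$ has \emph{boundary values} $f$ if $f_m\to f$ in $L^2(\mu)$. This holds in particular if $h$ is continuous up to $S(x)$ and equals $f$ there. Put
\begin{equation}
r_m=2^{-m}\rho^{-n_m},\qquad R=\sum_{m\geq1}r_m,\qquad R_k=\tfrac13r_{k+1}+\sum_{m\geq k+2}r_m.
\end{equation}

\textbf{Theorem 4.1.} \textit{For every $a\in\mathbb R$ and every $f=b+\sum_\omega c_\omega\psi_\omega$ in $L^2(\mu)$, there is exactly one harmonic function $h$ on $\Omega_x$ with $h(q_0)=a$ and boundary values $f$. Its energy, finite or not, is}
\begin{equation}\label{eq:4.2}
\E_{\Omega_x}(h)=\frac{(b-a)^2}{R}+\sum_\omega\frac{c_\omega^2}{R_{|\omega|}}.
\end{equation}

\textit{Proof.} Let $h$ be harmonic on each $C_\omega$, with $h(q_0)=a$. For $m\geq1$, put $d_m=f_m-f_{m-1}$. Let $J_m$ be the step function equal to $2^m\partial_nh(p_\omega)$ on $S_\omega$ for $|\omega|=m$, the derivative being taken in the cell above $p_\omega$.

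Fix $\omega$ with $|\omega|=m-1$. If $d_m$ takes the values $\delta_1,\delta_2$ on $S_{\omega1},S_{\omega2}$, then $r_mJ_m$ takes the values $2\delta_1-\delta_2$ and $2\delta_2-\delta_1$. These have the same mean as $\delta_1,\delta_2$ and three times their difference. Hence, for every word $\tau$,
\begin{equation}\label{eq:4.3}
\langle d_m,1\rangle=r_m\langle J_m,1\rangle,\qquad\langle d_m,\psi_\tau\rangle=r_{m,|\tau|}\langle J_m,\psi_\tau\rangle,
\end{equation}
where $r_{m,k}$ is $0$, $r_m/3$ or $r_m$ according as $m\leq k$, $m=k+1$ or $m>k+1$. Note that $\sum_mr_{m,k}=R_k$. The same values give
\begin{equation}\label{eq:4.4}
\int_{S_\omega}J_m\,d\mu=\rho^{n_m}(\delta_1+\delta_2),\qquad\int_{S_\omega}d_mJ_m\,d\mu=E_{C_\omega}(h).
\end{equation}

The first integral in \eqref{eq:4.4} is minus the normal derivative at $p_\omega$ taken in $C_\omega$. For $m\geq2$, the matching condition at $p_\omega$ therefore says that $J_m$ and $J_{m-1}$ have the same integral over $S_\omega$. So $h$ is harmonic on $\Omega_x$ exactly when the $J_m$ are the partial sums of a single Haar series,
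\begin{equation}\label{eq:4.5}
J_m=j+\sum_{|\tau|<m}j_\tau\psi_\tau.
\end{equation}
By \eqref{eq:4.3}, each choice of the numbers $j,j_\tau$ determines exactly one such $h$, and
\[
f_m=a+j\sum_{i\leq m}r_i+\sum_\tau j_\tau\Big(\sum_{i\leq m}r_{i,|\tau|}\Big)\psi_\tau.
\]
If $f_m\to f$, then $j=(b-a)/R$ and $j_\tau=c_\tau/R_{|\tau|}$. Conversely, this choice gives $f_m\to f$ in $L^2(\mu)$ by dominated convergence. This proves existence and uniqueness. Finally, by \eqref{eq:4.4}, \eqref{eq:4.3} and \eqref{eq:4.5},
\[
\E_{\Omega_x}(h)=\sum_m\langle d_m,J_m\rangle=\sum_m\Big(r_mj^2+\sum_\tau r_{m,|\tau|}j_\tau^2\Big)=Rj^2+\sum_\tau R_{|\tau|}j_\tau^2,
\]
all terms being nonnegative. This is \eqref{eq:4.2}. $\Box$

\medskip
\textbf{Corollary 4.2.} \textit{With $h$ as in Theorem 4.1, we have $\frac75Q\leq\E_{\Omega_x}(h)\leq6Q$, where
\[
Q=\left(\tfrac53\right)^{n_1}(a-b)^2+\sum_{m=0}^\infty\sum_{|\omega|=m}2^m\left(\tfrac53\right)^{n_{m+1}}c_\omega^2.
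\]
Thus $h$ has finite energy exactly when $Q<\infty$.}

\textit{Proof.} Since $r_{m+1}\leq\frac3{10}r_m$, we have $r_1\leq R\leq\frac{10}7r_1$ and $\frac13r_{k+1}\leq R_k\leq\frac{16}{21}r_{k+1}$. Substitute these in \eqref{eq:4.2}. $\Box$

\medskip
This is [GQS, Corollary 2.5] with explicit constants. The functions $J_m$ are the approximants used in [GQS] to define the normal derivative on $S(x)$, so \eqref{eq:4.5} also shows that the Dirichlet-to-Neumann map multiplies $c_\omega$ by $1/R_{|\omega|}$. The continued fraction $m_0(x)$ of that paper is the value $h(p_1)$ for $a=1$ and $f=0$, which is simply $1-r_1/R$.

\end{document}
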